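\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newcommand{\ut}{\underline{\theta}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}

\title{{\sf Apparent Horizons of Perturbed Black Holes:}\\
{\sf Area and Quasi-Local Mass to Fifth Order}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neuser and Thiemann recently computed the area of the apparent horizon of a perturbed spherically symmetric black hole to second order in the Gullstrand-Painlev\'e gauge. Other work, also at second order, identifies this area with a dynamical entropy and with a Hawking mass. We derive a closed formula for the area to fifth order. It holds for Einstein-Maxwell perturbations of every subextremal Kerr-Newman black hole and for every slicing transverse to the horizon. Given the metric, it requires only the first order position of the horizon and the solutions of two linear elliptic equations on a sphere. The inclination of the slice first enters at fourth order. An exact flux law shows that the quasi-local mass is non-decreasing for small perturbations in all these slicings, and we evaluate its cubic term on the reduced phase space. Finally, we compute the third order corrections to both second order identifications and exhibit exact vacuum solutions for which they do not vanish.
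\end{abstract}

\section{Introduction}

A black hole that absorbs or emits radiation changes its mass. To follow this process in time one needs a notion of mass which can be read off from a single slice, and the area of the apparent horizon supplies one. The energy flux is quadratic in the amplitude of the radiation, so second order perturbation theory gives only the leading change of the area. The interaction of the radiation with itself and with the deformed horizon appears at higher orders.

Neuser and Thiemann \cite{NT} studied this observable in their reduced phase space approach to perturbations with backreaction. For a Schwarzschild black hole of radius $r_s$ in the Gullstrand-Painlev\'e (GP) gauge they found, to second order,
\begin{equation}
A=4\pi r_s^2+r_s\int^{r_s}E\,\dd r ,
\label{eq:NT}
\end{equation}
where $E$ is the energy density of the perturbations. They deduced that $M_0=\sqrt{A/16\pi}$ does not decrease at this order, and they also treated the Reissner-Nordstr\o m background. An appendix of \cite{NT} lists third order terms in which the higher order shape of the horizon and the solutions of the constraints remain to be inserted.

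Several related results are known at second order. Bonetto, Pound and Sam \cite{BPS} showed that the apparent and event horizons of a perturbed Schwarzschild black hole have the same Hawking mass. The dynamical entropy of Hollands, Wald and Zhang equals $A/4$ at first order \cite{HWZ,VY}, and Fu, Ji, Zhou and Cao \cite{Fu1,Fu2} extended this to second order for general stationary vacuum and electrovacuum backgrounds. Third order fluxes of horizon charges are given in \cite{Seraj}. There are also exact balance laws for quasi-local horizons \cite{Hayward,AK,APS}, whose evaluation requires the exact position of the horizon. We know of no closed formula for the perturbed area beyond second order.

In this manuscript we obtain such a formula to fifth order, allowing rotation, charge and an arbitrary transverse slicing (Theorem \ref{thm:area}). We also give an exact flux law which implies that $M_0$ is monotone without any truncation (Theorem \ref{thm:flux}). Finally we show that neither the relation to the dynamical entropy nor the relation to the Hawking mass persists at third order (Theorem \ref{thm:third}).

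The method is to impose the trapping condition with a Lagrange multiplier, chosen so that the area becomes stationary under displacements of the surface. This device is familiar from Wigner's $2n+1$ rule and from adjoint error correction \cite{PG}. It is effective here because a surface which is correct to first order misses the horizon by $O(\eps^2)$, where $\eps$ is the amplitude. Terms cubic in the displacement are therefore $O(\eps^6)$. We use the stability operator and the existence argument of Andersson, Mars and Simon \cite{AMS}. A term quadratic in the displacement, evaluated on the stationary background, already occurs in \cite{Fu1}. We need it on an arbitrary surface of the perturbed spacetime.\\

The paper is arranged as follows.\\

In section \ref{sec:Geometry} we collect the geometric identities and the properties of the background.

In section \ref{sec:Area} we derive the fifth order formula and the exact flux law.

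In section \ref{sec:GP} we express the third order flux in the variables of \cite{NT}.

In section \ref{sec:Balance} we relate the area to the absorbed radiation and compare it with the dynamical entropy and the Hawking mass.

Section \ref{sec:Conclusion} contains our conclusions. Appendix \ref{app:Q} gives the computation of a quadratic form, and appendix \ref{app:RT} treats a family of exact solutions.

\section{Geometry of Black Hole Horizons}
\label{sec:Geometry}

In this section we fix the notation, recall the structure equations, and check that the stability operator of a Kerr-Newman horizon is invertible. The field equation is $G_{\mu\nu}=2F_{\mu\rho}F_\nu{}^\rho-\frac12g_{\mu\nu}F_{\rho\lambda}F^{\rho\lambda}$, and $\bar\nabla$ is the spacetime connection.

Let $S$ be a spacelike sphere with coordinates $y^A$, tangent vectors $e_A$, induced metric $h$, connection $\nabla$ and Gauss curvature $\Kc$. The symbol $\int_S$ includes the area element, and angle brackets on indices denote the symmetric tracefree part. Let $\ell,k$ be the future outgoing and ingoing null normals, with $g(\ell,k)=-1$. We define
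\begin{equation}
\begin{aligned}
g(\bar\nabla_A\ell,e_B)&=\sigma_{AB}+\tfrac12\theta h_{AB}, &
g(\bar\nabla_Ak,e_B)&=\us_{AB}+\tfrac12\ut h_{AB},\\
\omega_A&=-g(\bar\nabla_A\ell,k), &
J_A&=\nabla^B\us_{AB}-\tfrac12\nabla_A\ut ,\\
\mu&=G(\ell,k), & \mu'&=(\bar\nabla_kG)(\ell,k),\\
j_A&=G(k,e_A), & \alpha_A&=F(e_A,\ell).
\end{aligned}
\end{equation}
The flux density is
\begin{equation}
\Fc:=|\sigma|^2+G(\ell,\ell)=|\sigma|^2+2|\alpha|^2 .
\end{equation}

Under the boost $\ell\to e^\beta\ell$, $k\to e^{-\beta}k$ we have $\omega\to\omega+\nabla\beta$. A quantity which is multiplied by $e^{p\beta}$ has weight $p$, and its covariant derivative is $\Dc=\nabla-p\,\omega$. The stability operator acts on weight $1$ and its adjoint on weight $-1$:
\begin{equation}
L=-(\nabla-\omega)^2+\Kc-\mu,\qquad
L^\dagger=-(\nabla+\omega)^2+\Kc-\mu .
\end{equation}
In particular $L1=\Kc-\mu+\nabla\cdot\omega-|\omega|^2$.

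Extend $k=\partial_u$ as an affinely parametrised geodesic field, keeping $y^A$ constant along it. The level spheres of $u$ obey the standard structure equations \cite{BF,GJ}
\begin{align}
\partial_uh_{AB}&=2\us_{AB}+\ut h_{AB}, &
\partial_u\ut&=-\tfrac12\ut^2-|\us|^2-G(k,k),\label{eq:s1}\\
\partial_u\omega_A&=J_A-j_A-\ut\,\omega_A, &
\partial_u(\sqrt h\,\Kc)&=\sqrt h\,\nabla\cdot J,\label{eq:s2}\\
\partial_u(\sqrt h\,\theta)&=-\sqrt h\,L1, &
\partial_u\mu&=\mu'-j\cdot\omega .\label{eq:s3}
\end{align}
The last one follows from $\bar\nabla_k\ell=-\omega^Ae_A$. Exchanging $\ell$ and $k$, which reverses the sign of $\omega$, gives the equations along an outgoing affine parameter $V$. One of them is
\begin{equation}
\partial_V(\sqrt h\,\ut)=-\sqrt h\,L^\dagger1 .
\label{eq:mirror}
\end{equation}
If $\theta=0$ on $S$, the variation of $\theta$ along a normal vector $b\ell+ck$ is \cite{AMS,BF}
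\begin{equation}
\delta\theta=-Lc-b\,\Fc .
\label{eq:var}
\end{equation}

We also need the variations of $\sigma$ and $\alpha$ along $ck$ at a surface with $\theta=\sigma=\alpha=0$. They are
\begin{equation}
\begin{aligned}
\delta_c\sigma_{AB}&:=\Dc_{\langle A}\Dc_{B\rangle}c,\\
\delta_c\alpha_A&:=c\,(\bar\nabla_kF)(e_A,\ell)+F(k,\ell)\,\Dc_Ac+F(e_A,e_B)\,\Dc^Bc .
\end{aligned}
\label{eq:varshear}
\end{equation}
Indeed, on such a surface $G_{\langle AB\rangle}=0$, and the structure equation for the shear reduces to $\partial_u\sigma_{AB}=\omega_{\langle A}\omega_{B\rangle}-\nabla_{\langle A}\omega_{B\rangle}$ \cite{GJ}. A boost gives the first line for $c>0$, and linearity gives it for all $c$. The second line follows from $\bar\nabla_{ck}e_A=\bar\nabla_A(ck)$ and $\bar\nabla_{ck}\ell=(\Dc^Bc)\,e_B$.

Now let $\Hc$ be the future event horizon of a subextremal Kerr-Newman spacetime, with Killing generator $\xi$ and surface gravity $\kappa>0$. On every cut of $\Hc$ we have $\theta=\sigma=\alpha=0$. Any given cut is a level set of an affine parameter $V>0$ with $\xi=\kappa V\partial_V$. For $\ell=\partial_V$, Killing invariance says that $\sqrt h\,\ut/V$ is independent of $V$. Hence \eqref{eq:mirror} gives
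\begin{equation}
L^\dagger V=-\ut .
\label{eq:fzero}
\end{equation}

Consider first a coordinate sphere of the ingoing Kerr chart, with mass $M$, spin parameter $a$ and charge $q$. Its area element is $\sqrt{\mathcal R}\sin\vartheta$, where
\[
\mathcal R=(r^2+a^2)^2-(r^2-2Mr+a^2+q^2)\,a^2\sin^2\vartheta .
\]
On $\Hc$ the vector $-\partial_r$ is the sum of a positive multiple of $k$, a multiple of $\ell$ and a divergence free axial vector. Since $\partial_r\mathcal R=4r(r^2+a^2)-2(r-M)a^2\sin^2\vartheta>0$, we get $\ut<0$. Then $L^\dagger1>0$ by \eqref{eq:fzero}, and $L^\dagger$ is injective by the maximum principle. Both $L$ and $L^\dagger$ are elliptic of index zero, so both are invertible.

For fixed $\ell=\partial_V$, the data $h,\omega,\mu$ are constant along the generators and independent of the cut. This is because $\bar\nabla_X\ell$ is proportional to $\ell$, and $G(\ell,X)=0$, for all $X$ tangent to $\Hc$. Thus $L$ and $L^\dagger$ are invertible on \emph{every} cut of $\Hc$ (compare \cite{Mars}).

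\section{Apparent Horizon and Quasi-local Mass to Fifth Order}
\label{sec:Area}

We first state the setting. We then compute the area on ingoing null slices and pass to general slices by tilting them. The last two subsections discuss spherically symmetric backgrounds and the time dependence.

\subsection{Perturbed Apparent Horizons}

\begin{Definition}
A perturbed black hole is a smooth family $(g_\eps,F_\eps)$ of Einstein-Maxwell solutions, defined near a compact portion of $\Hc$, which is subextremal Kerr-Newman at $\eps=0$. A slice $\Sigma$ is a hypersurface depending smoothly on $\eps$ which, at $\eps=0$, meets $\Hc$ transversally in a cut.
\end{Definition}

We write $O(\eps^n)$ for $\eps^n$ times a quantity that is smooth in all variables. Such terms keep their order under differentiation in the other variables and under $L^{-1}$.

At $\eps=0$ we have $\Fc=0$. By \eqref{eq:var}, the linearisation of $\theta$ within any slice is then the invertible operator $-L$. As in \cite{AMS}, the implicit function theorem in H\"older spaces gives, for small $\eps$, a unique surface in $\Sigma$ with $\theta=0$ near the background cut. It depends smoothly on $\eps$ and on any further parameter of the slice.

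\begin{Definition}
This surface is called the apparent horizon of $\Sigma$. Its area is $A$, and its quasi-local mass is $M_0=\sqrt{A/16\pi}$.
\end{Definition}

This is the branch that is computed in \cite{NT,BPS,Fu1,Fu2}. We express its area through data on an approximate horizon.

\begin{Definition}
A trial surface is a smooth family of spheres $S\subset\Sigma$ which equals the background cut at $\eps=0$ and has $\theta=O(\eps^2)$. Its displacement $\psi$ and its multiplier $f$ are the solutions of
\begin{equation}
L\psi=\theta,\qquad L^\dagger f=-\ut .
\label{eq:psif}
\end{equation}
The inclination of $\Sigma$ is the function $\eta$ on $S$ for which $k-\eta\ell$ is tangent to $\Sigma$.
\end{Definition}

All coefficients in \eqref{eq:psif} refer to the perturbed metric. The apparent horizon truncated after first order is a trial surface, and section \ref{sec:Balance} gives others. On any trial surface $\psi=O(\eps^2)$ and $\sigma,\alpha=O(\eps)$. Moreover \eqref{eq:fzero} gives
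\begin{equation}
f\ell=\xi/\kappa+O(\eps).
\label{eq:fkappa}
\end{equation}
Null slices have $\eta=0$. For a spacelike slice with unit normal $n$, let $s$ be the outward unit normal of $S$ in $\Sigma$. The choice $\ell=n+s$, $k=(n-s)/2$ then gives $\eta=1/2$.

The multiplier also governs changes of the area. Consider a family of apparent horizons in a fixed spacetime, with normal velocity $b\ell+ck$. Equation \eqref{eq:var} gives $Lc=-b\Fc$, and therefore
\begin{equation}
\delta A=\int\ut\,c=-\int f\,Lc=\int f\,b\,\Fc ,
\label{eq:dA}
\end{equation}
where all quantities are evaluated on the apparent horizon.

\subsection{Null Slices}

Let $\Sigma$ be the ingoing null hypersurface through a trial surface $S=\{u=0\}$. A graph $u=U(y)$ has tangent vectors $E_A=e_A+(\partial_AU)k$ and induced metric $h_{AB}(U(y),y)$. Its outgoing null normal is $\ell+h^{AB}(\partial_AU)E_B-\frac12|\nabla U|^2k$. Taking the divergence of these three terms along the graph gives the known formula (compare \cite{KLR})
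\begin{equation}
\theta[U]=\Big(\theta-2\omega\cdot\nabla U-\tfrac12\ut\,|\nabla U|^2\Big)_{u=U}+\Delta_UU ,
\label{eq:graph}
\end{equation}
where $\Delta_U$ is the Laplacian of the graph.

By \eqref{eq:s3}, the product of $\theta[U]$ with the area density of the graph equals $\sqrt h\,(\theta-LU)|_S$ up to terms quadratic in $U$ and its derivatives. The apparent horizon has $U=O(\eps)$ and $\theta[U]=0$. Since $\theta=O(\eps^2)$, we obtain first $U=O(\eps^2)$ and then
\begin{equation}
U=\psi+O(\eps^4).
\label{eq:Upsi}
\end{equation}

We now subtract the integral of $f\theta[U]$ from the area of the graph, with $f(y)$ held fixed. After an integration by parts the result is
\begin{equation}
\mathcal I[U]=\int\dd^2y\,\Big[\sqrt h\,\Big(1-f\theta+(\nabla f+2f\omega)\cdot\nabla U+\tfrac12f\ut\,|\nabla U|^2\Big)\Big]_{u=U}.
\label{eq:I}
\end{equation}
On the apparent horizon $\mathcal I[U]=A$. The part of \eqref{eq:I} linear in $U$ is $\int_S(\ut\,U+fLU)$, which vanishes by \eqref{eq:psif}. The quadratic part is computed in appendix \ref{app:Q}. It equals $\frac12\Qc[U]$, where
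\begin{align}
\Qc[U]&=\int_S\Big[f\ut\,|\Dc U|^2-2U\big(2\us^{AB}\Dc_Bf+fj^A\big)\Dc_AU+\mathcal W\,U^2\Big],\label{eq:Q}\\
\mathcal W&=\tfrac12\ut^2-|\us|^2-G(k,k)-f(\ut\mu+\mu')\nonumber\\
&\quad-\big(2J_A+2\us_{AB}\omega^B-\ut\,\omega_A-j_A\big)\Dc^Af .\nonumber
\end{align}
Here $\Dc U=(\nabla-\omega)U$ and $\Dc f=(\nabla+\omega)f$.

The Taylor remainder is cubic in $(U,\nabla U)$ and hence $O(\eps^6)$. By \eqref{eq:Upsi} we also have $\Qc[U]=\Qc[\psi]+O(\eps^6)$. On a null slice we thus find
\begin{equation}
A=\int_S(1-f\theta)+\tfrac12\Qc[\psi]+O(\eps^6).
\label{eq:null}
\end{equation}

\subsection{Extension to Arbitrary Slices}

Let $\Sigma$ be any slice containing $S$. Extend $(u,y)$ to coordinates $(v,u,y)$, smoothly in $\eps$, such that $v=0$ is the null slice and $\partial_v=\ell$ on $S$. Near $S$ the slice is given by $v=-z(u,y)$ with $z=\eta u+O(u^2)$. We interpolate by the slices
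\[
\Sigma_\lambda=\{v=-\lambda z(u,y)\},\qquad 0\le\lambda\le1 .
\]
Write the apparent horizon of $\Sigma_\lambda$ as $u=U_\lambda(y)$. The first order part of $U_\lambda$ is annihilated by the background operator $L$, so $U_\lambda=O(\eps^2)$. Normalise the null frame of this horizon by $\dd v(\ell)=1$. Its frame, area element and multiplier then differ from those of $S$ by $O(\eps^2)$.

Let a dot denote $\partial_\lambda$. The horizon moves with velocity $\dot U_\lambda\partial_u-(z+\lambda\,\partial_uz\,\dot U_\lambda)\partial_v$, whose normal components are
\[
c=\dot U_\lambda+O(\eps^4),\qquad b=-\eta\,U_\lambda-\lambda\eta\,\dot U_\lambda+O(\eps^4).
\]
Both $b$ and $\Fc$ are $O(\eps^2)$, so $Lc=-b\Fc$ forces $c=O(\eps^4)$. Together with \eqref{eq:Upsi} at $\lambda=0$ this gives
\begin{equation}
U_\lambda=\psi+O(\eps^4),\qquad b=-\eta\psi+O(\eps^4).
\end{equation}

Up to $O(\eps^4)$, the horizon of $\Sigma_\lambda$ is therefore $S$ displaced by $\psi k-\lambda\eta\psi\ell$. Up to $O(\eps^3)$, the resulting changes of $\sigma$ and $\alpha$ are their linear variations in the background. The variations along $\ell$ vanish there, because $\sigma=\alpha=0$ on all cuts of $\Hc$. The variations along $k$ are given by \eqref{eq:varshear}. Since $\sigma,\alpha=O(\eps)$, the flux density of the horizon is $\tilde\Fc+O(\eps^4)$, where
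\begin{equation}
\tilde\Fc:=|\sigma+\delta_\psi\sigma|^2+2|\alpha+\delta_\psi\alpha|^2
\label{eq:Ftilde}
\end{equation}
is evaluated on $S$. Equation \eqref{eq:dA} now gives
\[
\partial_\lambda A=-\int_S\eta f\psi\,\tilde\Fc+O(\eps^6).
\]
Integrating over $\lambda$ and using \eqref{eq:null}, we have proved the main result.

\begin{Theorem}\label{thm:area}
For every perturbed black hole, every slice $\Sigma$ and every trial surface $S\subset\Sigma$, the area of the apparent horizon is
\begin{equation}
A=\int_S(1-f\theta)+\frac12\Qc[\psi]-\int_S\eta f\psi\,\tilde\Fc+O(\eps^6).
\label{eq:main}
\end{equation}
Here $\psi,f$ solve \eqref{eq:psif}, and $\Qc,\tilde\Fc$ are given by \eqref{eq:Q} and \eqref{eq:Ftilde}. The second and third terms are $O(\eps^4)$. In particular, all slices through $S$ have the same apparent horizon area to third order.
\end{Theorem}

The last statement is optimal, since the term containing $\eta$ is non-zero at fourth order in the example of appendix \ref{app:RT}. Taking the square root of \eqref{eq:main} gives $M_0$ with the same accuracy.

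\subsection{Spherically Symmetric Backgrounds}

We begin with the purely gravitational case and assume that the background cut is a symmetry sphere of the Schwarzschild horizon. Then $\us$, $\Dc f$ and the bracket multiplying $\Dc^Af$ in $\mathcal W$ are all $O(\eps)$. They enter \eqref{eq:Q} only in pairs, so their contribution is $O(\eps^6)$. Using $-\int_Sf\theta=\int_S\ut\,\psi$, we obtain
\begin{equation}
A=\int_S\Big[\big(1+\tfrac12\ut\,\psi\big)^2+\tfrac12f\ut\,|\Dc\psi|^2-\eta f\psi\,\big|\sigma_{AB}+\Dc_{\langle A}\Dc_{B\rangle}\psi\big|^2\Big]+O(\eps^6).
\label{eq:Schw}
\end{equation}

In this form $f$ is needed only to first order. In a frame which is spherically symmetric at $\eps=0$, write $L=L_0+\delta L$. On the $l$-th spherical harmonics $L_0$ acts as $(l^2+l+1)/r_s^2$, and
\begin{equation}
\psi=\sum_{p=0}^{3}\big(-L_0^{-1}\delta L\big)^pL_0^{-1}\theta+O(\eps^6).
\end{equation}
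Thus the evaluation of \eqref{eq:Schw} requires only products of spherical harmonics and divisions by $l^2+l+1$. In the GP gauge one can take for $S$ the first order profile of \cite{NT}, recalled in \eqref{eq:rho1} below. Every term of \eqref{eq:Schw} is then a function of the canonical data on the slice.

The charged case provides a check of the matter terms. Take a sphere of radius $r=r_++O(\eps^2)$ in the exact Reissner-Nordstr\o m metric, with $k=-\partial_r$. Put $Y(r)=r-2M+q^2/r$. Then $\theta=Y/r^2$, $\psi=Y/Y'$ and $f=2r/Y'$, and \eqref{eq:main} becomes
\[
A=4\pi\Big[(r-\psi)^2-\frac{2q^2\psi^2}{r^2Y'}\Big]+O(\eps^6).
\]
This agrees with $4\pi r_+^2$, since the root of $Y$ is $r_+=r-\psi-Y''\psi^2/(2Y')+O(\psi^3)$.

We note one correction to the second order charged formula of \cite{NT}. There the equation for the monopole of the second order profile carries a factor $2-r_s/r_+$. In the area, the term containing the second order momentum $p_v^{(2)}$ is not divided by this factor. Once it is, the boundary terms in the final formula of \cite{NT} cancel and one finds
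\begin{equation}
A=4\pi r_+^2+\frac{r_+^2}{r_+-r_-}\int^{r_+}E\,\dd r+O(\eps^3).
\end{equation}
The prefactor equals $1/(2\kappa)$, as it does in \eqref{eq:NT}, in accordance with \eqref{eq:fkappa}.

\subsection{Time-dependence of the Quasi-local Mass}

Let $\Sigma_t$ be a smooth family of slices, with $t$ in a compact interval, whose background cuts move to the future with non-zero velocity. We apply \eqref{eq:dA} to their apparent horizons. At $\eps=0$ we have $b>0$ by assumption and $f>0$ by \eqref{eq:fkappa}. By continuity both functions stay positive for small $\eps$.

For spacelike slices with lapse $N$, choose $\ell=n+s$ and $k=(n-s)/2$. Then $b+c/2=N$, and $Lc=-b\Fc$ is solved by
\begin{equation}
b=N+\tfrac12\big(L-\tfrac12\Fc\big)^{-1}(N\Fc)=N+O(\eps^2).
\label{eq:b}
\end{equation}
No expansion was truncated in this argument, and we conclude the following.

\begin{Theorem}\label{thm:flux}
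For all sufficiently small $\eps$,
\begin{equation}
\frac{\dd M_0}{\dd t}=\frac1{32\pi M_0}\int f\,b\,\big(|\sigma|^2+2|\alpha|^2\big)\ \ge0 ,
\label{eq:flux}
\end{equation}
where the integral is over the apparent horizon of $\Sigma_t$. Equality holds precisely when $\sigma$ and $\alpha$ vanish on it.
\end{Theorem}

The area laws of \cite{Hayward,AK} assume $\ut<0$. This condition can fail even on a cut $V=V_*(y)$ of the Schwarzschild horizon, where $\ut=\Delta V_*-V_*/r_s^2$. Theorem \ref{thm:flux} covers such slicings as well.

\section{Third Order Flux in Terms of Reduced Phase Space Variables}
\label{sec:GP}

We now evaluate \eqref{eq:flux} to third order for vacuum perturbations of the Schwarzschild black hole in the GP gauge. In the notation of \cite{NT}, the spatial metric is $\dd r^2+m_{AB}\dd y^A\dd y^B$, where $m_{AB}=r^2\Omega_{AB}+X_{AB}$ and $X$ is tracefree with respect to the unit sphere metric $\Omega$. The momentum has components $W^{33}=\sqrt\Omega\,(p_v+y_v)$ and $W^{3A}=\frac12\sqrt\Omega\,y^A$, and the extrinsic curvature is
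\[
K_{ij}=\big(W_{ij}-\tfrac12m_{ij}W\big)/\sqrt m .
\]
On the background horizon $K_{33}=1/(2r_s)$ and $K_{AB}=-m_{AB}/r_s$. As in \cite{NT}, the first order perturbations have no monopole.

Let $D$ be the connection of $\Omega$. We use real orthonormal harmonics with
\[
D_AL_{lm}=\sqrt{l(l+1)}\,L^{e,lm}_A,\qquad
D_{\langle A}D_{B\rangle}L_{lm}=\frac{\nu_l}{\sqrt2}L^{e,lm}_{AB},
\]
where $\nu_l=\sqrt{(l+2)(l+1)l(l-1)}$. The apparent horizon is $r=\rho(y)=r_s+\rho^{(1)}+\rho^{(2)}+O(\eps^3)$. Both corrections are computed in \cite{NT}, and the first is
\begin{equation}
\rho^{(1)}_{lm}=\frac{y^{(1)}_{v,lm}(r_s)}{l^2+l+1}.
\label{eq:rho1}
\end{equation}

Since $|\sigma|^2=O(\eps^2)$, we need $f$ to first order and $\sigma$ to second order. On the horizon $-\ut$ is the mean curvature in the slice, and $\omega_A=K(e_A,s)$. The first order parts of the horizon data are
\begin{equation}
\begin{aligned}
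-\ut^{(1)}_{lm}&=\frac{l(l+1)-2}{r_s^2}\,\rho^{(1)}_{lm},\qquad
\omega^{(1)}_A=\frac12y^{(1)}_A+\frac3{2r_s}D_A\rho^{(1)},\\
\Kc^{(1)}_{lm}&=\frac{l(l+1)-2}{r_s^3}\,\rho^{(1)}_{lm}+\frac{\nu_l}{2\sqrt2\,r_s^4}X^e_{lm}.
\end{aligned}
\end{equation}
With $f=2r_s+f^{(1)}+O(\eps^2)$, the equation for the multiplier becomes
\[
L_0f^{(1)}=-\ut^{(1)}-2r_s\big(\Kc^{(1)}-\nabla\cdot\omega^{(1)}\big).
\]
Its solution is
\begin{equation}
f^{(1)}_{lm}=-\frac1{l^2+l+1}\Big[\big(4l(l+1)-2\big)\rho^{(1)}_{lm}+r_s\sqrt{l(l+1)}\,y^{(1)}_{e,lm}+\frac{\nu_l}{\sqrt2\,r_s}X^e_{lm}\Big].
\label{eq:f1}
\end{equation}

For the shear, write $\rho_A=\partial_A\rho$ and let $\hat\nabla$ be the connection of $m_{AB}$ at fixed $r$. The second fundamental form of the graph $r=\rho$ along $n+s$ is exactly
\[
K_{AB}+2K_{3(A}\rho_{B)}+K_{33}\rho_A\rho_B
+\frac{\frac12\partial_rm_{AB}-\hat\nabla_A\hat\nabla_B\rho+\rho_{(A}(\partial_rm_{B)C})\,m^{CD}\rho_D}{\sqrt{1+m^{CD}\rho_C\rho_D}} .
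\]
This tensor vanishes in the background. Its tracefree parts with respect to $m_{AB}$ and $h_{AB}=m_{AB}+\rho_A\rho_B$ therefore agree to second order. At that order the denominator contributes only a trace. Hence
\begin{equation}
\begin{aligned}
\sigma_{AB}=\Big[&\frac{m_{AC}m_{BD}W^{CD}}{\sqrt m}+\frac12\partial_rm_{AB}-\hat\nabla_A\hat\nabla_B\rho\\
&+y^{(1)}_{(A}D^{\phantom{(1)}}_{B)}\rho^{(1)}+\frac5{2r_s}D_A\rho^{(1)}D_B\rho^{(1)}\Big]^{\rm TF}_{r=\rho}+O(\eps^3),
\end{aligned}
\label{eq:shearGP}
\end{equation}
where TF denotes the tracefree part with respect to $m_{AB}$.

The lapse on the horizon is $N=1+r_s^2g_v^{(1)}+O(\eps^2)$, with $g_v^{(1)}$ as in \cite{NT}. Since $M_0=r_s/2+O(\eps^2)$, equations \eqref{eq:b} and \eqref{eq:flux} give
\begin{equation}
\frac{\dd M_0}{\dd t}=\frac1{8\pi}\int\dd^2y\,\sqrt h\,\Big(1+r_s^2g_v^{(1)}+\frac{f^{(1)}}{2r_s}\Big)h^{AC}h^{BD}\sigma_{AB}\sigma_{CD}+O(\eps^4).
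\end{equation}
Here it suffices to use $h_{AB}=(r_s^2+2r_s\rho^{(1)})\Omega_{AB}+X_{AB}$, together with \eqref{eq:f1} and \eqref{eq:shearGP}. The third order flux thus requires neither the third order profile nor the third order solutions of the constraints.

\section{Balance Law, Dynamical Entropy and Hawking Mass}
\label{sec:Balance}

Theorem \ref{thm:area} gives the area in terms of data at one time. In this section we rewrite it in terms of the radiation which has crossed the horizon. We consider vacuum perturbations of the Kerr spacetime.

Let $\Nc$ be a smooth family of null hypersurfaces which equals $\Hc$ at $\eps=0$ and has $\theta=O(\eps^2)$ on one cut. Let $V$ be an affine parameter, smooth in $\eps$, with $\kappa V\partial_V=\xi$ at $\eps=0$. We set $\ell=\partial_V$ and denote the level sets by $S_V$. By the Raychaudhuri equation $\partial_V\theta=-\frac12\theta^2-|\sigma|^2$, every cut of $\Nc$ is a trial surface. One example of $\Nc$ is the outgoing null hypersurface through any one apparent horizon. Another is the event horizon, provided it is smooth in $\eps$ and has no first order expansion.

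The entropy of \cite{HWZ} is one quarter of
\begin{equation}
A_{\rm dyn}(V):=\int_{S_V}(1-V\theta)
=A_{\rm dyn}(V_0)+\int_{V_0}^V\!V'\dd V'\int_{S_{V'}}\big(|\sigma|^2-\tfrac12\theta^2\big).
\label{eq:Adyn}
\end{equation}
To compare it with \eqref{eq:main}, define
\[
Z:=L^\dagger(f-V)=-\ut-V\,L^\dagger1 .
\]
Then $Z=O(\eps)$ by \eqref{eq:fzero}, and $\int_{S_V}(1-f\theta)=A_{\rm dyn}-\int_{S_V}Z\psi$. Equation \eqref{eq:mirror} gives the transport law
\[
\partial_V(\sqrt h\,Z)=-V\,\partial_V(\sqrt h\,L^\dagger1).
\]

Compute $\psi$ on the final cut $S_V$ and keep it constant along the generators. We use identity \eqref{eq:dL} of the appendix with $\ell$ and $k$ exchanged. After an integration by parts it reads
\[
\frac{\dd}{\dd V'}\int_{S_{V'}}\psi\,L^\dagger1
=\int_{S_{V'}}\Big[2\sigma^{AB}\Dc_A\Dc_B\psi-\theta\big(\Delta-(\nabla\cdot\omega)-2|\omega|^2\big)\psi\Big].
\]
Integrating the transport law, we obtain the exact identity
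\begin{equation}
\begin{aligned}
\int_{S_V}(1-f\theta)={}&A_{\rm dyn}(V)-\int_{S_{V_0}}Z\psi\\
&+\int_{V_0}^V\!V'\dd V'\int_{S_{V'}}\Big[2\sigma^{AB}\Dc_A\Dc_B\psi-\theta\big(\Delta-(\nabla\cdot\omega)-2|\omega|^2\big)\psi\Big].
\end{aligned}
\label{eq:balance}
\end{equation}

Inserting \eqref{eq:Adyn} and \eqref{eq:balance} into \eqref{eq:main} gives a balance law for $A$ to fifth order. On a given initial cut one can make $Z$ vanish by normalising the affine parameter so that $V\partial_V=f\ell$ there. The term containing $\theta\psi$ is $O(\eps^4)$, so at third order only the term linear in the shear remains.

The Hawking mass $m_H$ of a trial surface $S$ of area $|S|$ is simpler to treat. By definition,
\[
16\pi m_H^2=|S|\Big(1+\frac1{8\pi}\int_S\theta\,\ut\Big)^2=|S|+\frac{|S|}{4\pi}\int_S\theta\,\ut+O(\eps^4).
\]
Combining these formulas with Theorem \ref{thm:area} and the example in appendix \ref{app:RT}, we arrive at the following statement.

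\begin{Theorem}\label{thm:third}
For the apparent horizon of any slice through $S_V$,
\begin{equation}
A-A_{\rm dyn}(V)=2\int_{V_0}^V\!V'\dd V'\int_{S_{V'}}\sigma^{AB}\Dc_A\Dc_B\psi-\int_{S_{V_0}}Z\psi+O(\eps^4).
\label{eq:defect1}
\end{equation}
For the apparent horizon of any slice through a cut $S$ of $\Nc$,
\begin{equation}
A-16\pi m_H^2=-\int_S\Big(f+\frac{|S|}{4\pi}\,\ut\Big)\theta+O(\eps^4).
\label{eq:defect2}
\end{equation}
There is a family of exact vacuum perturbations of the Schwarzschild spacetime, with a hypersurface $\Nc$, for which both differences have a non-zero term of order $\eps^3$. For \eqref{eq:defect1}, no $O(\eps)$ change of the affine parameter removes this term for all $V$.
\end{Theorem}

The right side of \eqref{eq:defect1} is $O(\eps^3)$, which recovers the vacuum case of \cite{Fu1}. On a symmetry sphere of the Schwarzschild horizon the bracket in \eqref{eq:defect2} vanishes, which recovers the result of \cite{BPS}.

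For the Schwarzschild background with $V=e^{\kappa t}$ at $\eps=0$, expand the first order shear into even and odd harmonics as
\[
\sigma_{AB}=\frac{r_s}{\sqrt2}\sum_{I,l,m}\partial_VQ^I_{lm}\,L^{I,lm}_{AB}.
\]
With this normalisation the second order rate is $\dd A/\dd t=r_s\sum(\partial_tQ^I_{lm})^2$, which is the form found in \cite{NT}. If $Z=0$ on the initial cut, \eqref{eq:defect1} becomes
\begin{equation}
A=A_{\rm dyn}+r_s\sum_{l\ge2,\,m}\frac{\nu_l}{l^2+l+1}\,\theta_{lm}(V)\int_{V_0}^VV'\,\partial_{V'}Q^e_{lm}\,\dd V'+O(\eps^4).
\end{equation}
The cubic term couples the present expansion to the past even polarity shear. In Killing time, the shear at an earlier time $t'$ is weighted by $e^{-\kappa(t-t')}$.

\section{Conclusion}
\label{sec:Conclusion}

We have expressed the area of a perturbed apparent horizon in closed form to fifth order, for every subextremal Kerr-Newman background and every transverse slicing. The central object is the multiplier $f$, which reduces to the inverse surface gravity in equilibrium. It weights the flux in the exact law \eqref{eq:flux}. The dynamical entropy replaces $f$ by the affine parameter, and the Hawking mass replaces it by a multiple of the ingoing expansion. In general these replacements are correct at most to zeroth order, which explains why the known identities stop at second order.

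Our formulas take the perturbed metric as input. Writing the fifth order area entirely in terms of the true degrees of freedom of \cite{NT} still requires the solutions of the constraints to that order. The results are classical, and the error terms are controlled on compact time intervals. In a quantum treatment, the flux of section \ref{sec:GP} would be the first interaction term in the rate of change of the quasi-local mass.

\appendix

\section{The Quadratic Form}
\label{app:Q}

We derive \eqref{eq:Q}. Equation \eqref{eq:s1} gives
\[
\partial_u(\sqrt h\,h^{AB})=-2\sqrt h\,\us^{AB},\qquad
\partial_u^2\sqrt h=\sqrt h\,\big(\tfrac12\ut^2-|\us|^2-G(k,k)\big).
\]
For a function $\zeta(y)$ we have $\int\zeta\,L1=\int[\zeta(\Kc-\mu-|\omega|^2)-\omega\cdot\nabla\zeta]$. Differentiating with the help of \eqref{eq:s2} and \eqref{eq:s3}, and writing $\Dc\zeta=(\nabla+\omega)\zeta$, we find
\begin{equation}
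\begin{aligned}
\partial_u\int\zeta\,L1=\int\Big[&2\us(\Dc\zeta,\omega)-2J\cdot\Dc\zeta+(\Dc\zeta+\zeta\omega)\cdot(j+\ut\,\omega)\\
&-\zeta\,(\ut\mu+\mu'-j\cdot\omega)\Big].
\end{aligned}
\label{eq:dL}
\end{equation}

Each of the four terms of \eqref{eq:I} contributes to $\Qc[U]$. The first gives $\int_SU^2(\frac12\ut^2-|\us|^2-G(k,k))$. By \eqref{eq:s3}, the second gives \eqref{eq:dL} with $\zeta=fU^2$, for which $\Dc\zeta=U^2\Dc f+2fU\nabla U$. The third gives
\[
\int_S\Big[-4U\,\us(\Dc f+f\omega,\nabla U)+4fU\,(J-j-\ut\,\omega)\cdot\nabla U\Big],
\]
and the fourth gives $\int_Sf\ut\,|\nabla U|^2$.

We add the last three contributions and substitute $\nabla U=\Dc U+\omega U$. Sorted by the tensor they contain, the terms of the integrand are
\begin{align*}
\us:&\quad -4U\,\us(\Dc f,\Dc U)-2U^2\us(\Dc f,\omega),\\
J:&\quad -2U^2J\cdot\Dc f,\\
\ut:&\quad f\ut\,|\Dc U|^2+U^2\ut\,\omega\cdot\Dc f,\\
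G:&\quad U^2j\cdot\Dc f-2fU\,j\cdot\Dc U-fU^2(\ut\mu+\mu').
\end{align*}
Together with the first contribution they give \eqref{eq:Q}.

\section{Robinson-Trautman Example}
\label{app:RT}

The time reversed Robinson-Trautman vacuum metrics \cite{RT} are
\begin{equation}
\begin{gathered}
g=-\Big(\Kc_\gamma-\frac{r_s}r-2r\,\partial_v\varphi\Big)\dd v^2+2\,\dd v\,\dd r+r^2\gamma,\\
\gamma=e^{2\varphi}\Omega,\qquad \partial_v\varphi=-\frac{\Delta_\gamma\Kc_\gamma}{6r_s}.
\end{gathered}
\end{equation}
The equation for $\varphi$ is parabolic towards the past, and smooth data at $v=0$ give a solution for all $v\le0$ \cite{Chrusciel}. On compact intervals the solution depends smoothly on the data. We take $\varphi=\eps P_2(\cos\vartheta)$ at $v=0$. Linearising the equation gives
\[
\varphi=\eps V^8P_2+O(\eps^2),
\]
where $V=e^{v/(2r_s)}$ at zeroth order.

With $k=-\partial_r$, the coordinate spheres have $\sigma=\omega=0$ and $\ut=-2/r$. For a graph $r(y)$ at fixed $v$, equation \eqref{eq:graph} becomes the expression of Penrose and Tod \cite{Tod},
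\[
r\,\theta=\Kc_\gamma-\frac{r_s}r-\Delta_\gamma\log r .
\]
Trial surfaces therefore have $r=r_s(1-\frac47\varphi)+O(\eps^2)$.

Let $\Nc$ be the outgoing null hypersurface through the apparent horizon at a time $V_1$, which may be chosen early or late. For $\ell=\partial_V$, equation \eqref{eq:varshear} gives
\[
\sigma_{AB}=\tfrac87\eps\,r_s^2V^7D_{\langle A}D_{B\rangle}P_2+O(\eps^2).
\]
We use the identities
\[
\begin{gathered}
|D_{\langle A}D_{B\rangle}P_2|^2_\Omega=\tfrac92\sin^4\vartheta,\qquad
D^AD^BD_{\langle A}D_{B\rangle}P_2=12P_2,\\
\int P_2\sin^4\vartheta\,\dd\Omega=-\frac{64\pi}{105}.
\end{gathered}
\]
The Raychaudhuri equation yields
\[
\theta=-\eps^2I(V)\sin^4\vartheta+O(\eps^3),\qquad I(V)=\tfrac{96}{245}\big(V^{15}-V_1^{15}\big).
\]
For $V\ne V_1$ the leading term of $\psi$ has a strict sign, by the maximum principle. The inclination term in \eqref{eq:main} is then non-zero at order $\eps^4$ for every slice with $\eta>0$ at $\eps=0$.

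Since $L_0=7/r_s^2$ on quadrupoles, $\int P_2\psi\,\dd\Omega=\frac{64\pi}{735}\eps^2r_s^2I(V)$ at leading order. Equation \eqref{eq:defect1} gives
\begin{equation}
A-A_{\rm dyn}=\frac{4096\pi}{15435}\,\eps^3r_s^2\,I(V)\,\big(V^9-C\big)+O(\eps^4),
\end{equation}
with $C=V_0^9$ if $Z$ vanishes on the initial cut. In general $\int_{S_{V_0}}Z\psi$ is a constant multiple of $\eps^3I(V)$ at leading order. An $O(\eps)$ change of the affine parameter therefore changes only the constant $C$, and the cubic term cannot vanish identically.

For the Hawking mass we use the cuts of $\Nc$ at constant $v$, again with $k=-\partial_r$. They have $\ut=-2/r$, $\omega=\nabla\log r$ and $\Kc=r_s/r^3+O(\eps^2)$. The multiplier equation becomes $(-\Delta+\Kc)(rf)=2$, so that
\[
rf=2r_s^2\big(1-\tfrac{12}{49}\varphi\big)+O(\eps^2).
\]
Since $|S|=4\pi r_s^2+O(\eps^2)$, the bracket in \eqref{eq:defect2} equals $-\frac{24}{49}r_s\varphi+O(\eps^2)$. In this frame the expansion found above is multiplied by $V/(2r_s)$. We obtain
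\begin{equation}
A-16\pi m_H^2=\frac{256\pi}{1715}\,\eps^3r_s^2\,I(V)\,V^9+O(\eps^4),
\end{equation}
which completes the proof of Theorem \ref{thm:third}.

\end{document}
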